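\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\form}{form}
\DeclareMathOperator{\lform}{lform}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathfrak F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
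\newcommand{\bN}{\overline N}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt}

\title{On a problem of W.~Gasch\"utz: deciding when\\
a one-generated formation has finitely many subformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gasch\"utz conjectured that the formation $\form(G)$ generated by a finite
group $G$ has finitely many subformations. This is true for soluble groups
and false in general. We give a necessary and sufficient condition for it
to hold for an arbitrary finite group $G$, and an algorithm which decides
this condition. The corresponding question for saturated formations is
also decidable. We prove further that one half of the conjecture is always
true: the subformations of $\form(G)$ satisfy the ascending chain
condition. Hence they are all one-generated, and there are at most
countably many of them. The main tool is a structure theorem for a class of
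modular representations of the automorphism group of a free profinite
group.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{Keywords:} finite group, one-generated formation,
saturated formation, chain condition, decidability.\newline
\textit{Mathematics Subject Classification (2020):} 20D10, 20F17, 20E18, 20F10.}
\endgroup

\section{Introduction}

All classes of groups considered here consist of finite groups. A
\emph{formation} is a non-empty class containing the epimorphic images and
the finite subdirect products of its members. The least formation containing
a group $G$ is denoted by $\form(G)$ and is called \emph{one-generated}. A
formation is \emph{saturated} if it contains $G$ whenever it contains
$G/\Phi(G)$, and $\lform(G)$ is the least saturated formation containing
$G$. Our general references are \cite{DH,SS} for formations and \cite{RZ}
for profinite groups.

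Gasch\"utz conjectured that $\form(G)$ always has finitely many
subformations \cite[Problem~9.59]{Kourovka}. Bryant, Bryce and Hartley
\cite{BBH} proved this for soluble groups. Further cases were settled by
Bryant and Foy \cite{BF} and, for groups of socle length two, by Burichenko
\cite{Bur08}. Burichenko \cite{Bur12} then found that a double cover of
$S_5$ is a counterexample, and he answered related questions on saturated
formations in the negative \cite{Bur13}. Recently Lin \cite{Lin} showed that
finiteness can fail even if one counts only the subformations closed under
subnormal subgroups \cite[Problem~14.81]{Kourovka}. In that example these
$S_n$-closed subformations are all one-generated \cite[Theorem~B]{Lin}; the
proof uses Burichenko's explicit lattice.

Two questions remain. For which groups is the conjecture true, and what part
of it is true for all groups? The first cannot be answered by a list of
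forbidden sections. Indeed, the counterexample $\SL_2(5)\rtimes C_2$ is a
subgroup of a group $(\SL_2(5)\circ\SL_2(5))\rtimes C_2$ whose formation has
just four subformations \cite[Appendix~A]{Lin}.

To state our answer, let $F$ be the free profinite group of countably
infinite rank and let $\Gamma=\Aut(F)$. For an open normal subgroup $N$, let
$\Gamma_N$ consist of the automorphisms inducing the identity on $F/N$. Fix
a chief series
\[
 G=G_0>G_1>\cdots>G_s=1,
\]
and let $R_i$ be the intersection of the kernels of all epimorphisms
$F\to G/G_i$. If $G_{i-1}/G_i$ is a $p$-group, put
\[
 W_i=\Hom(R_{i-1}/R_i,\mathbf F_p).
\]
This is a $\Gamma$-module. A $\Gamma_N$-module is \emph{polynomial} if it is
obtained from the cocycle spaces $Z^1(F,A)$, for finite
$\mathbf F_p[F/N]$-modules $A$, by tensor products, subquotients and
extensions (see Section~\ref{sec:standard}).

\begin{maintheorem}\label{thm:A}
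Let $G$ be a finite group.
\begin{enumerate}
\item The formation $\form(G)$ has infinitely many subformations if and only
if, for some $p$-chief factor $G_{i-1}/G_i$, a submodule of $W_i$ has a
non-zero homomorphism into a module $\Ind_{\Gamma_N}^{\Gamma}L$ with $L$
polynomial and $O_p(F/N)\ne1$.
\item There is an algorithm which decides, from the multiplication table of
$G$, whether $\form(G)$ has finitely many subformations.
\end{enumerate}
\end{maintheorem}

The proof rests on a dichotomy. If $O_p(F/N)\ne1$, the induced module in (i)
has no simple submodule. If $O_p(F/N)=1$, it is built from explicit simple
modules and from submodules of induced modules belonging to smaller
quotients of $F$. A cohomological argument shows that this dichotomy applies
to $W_i$ as long as $\form(G/G_{i-1})$ has finitely many subformations.

The next theorem answers the second question.

\begin{maintheorem}\label{thm:B}
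For every finite group $G$, the subformations of $\form(G)$ satisfy the
ascending chain condition. Consequently, each of them is one-generated, and
there are at most countably many of them. Among those which have finitely
many subformations there is a greatest one.
\end{maintheorem}

Both results extend to saturated formations. Here $\Fit(G)$ is the Fitting
subgroup.

\begin{maintheorem}\label{thm:C}
Every saturated subformation of $\lform(G)$ has the form $\lform(H)$. The
number of these subformations is finite if and only if $\form(G/\Fit(G))$
has finitely many subformations. In particular, this property of $G$ is
decidable.
\end{maintheorem}

Several of our tools come from earlier work. The well-quasi-ordering argument
behind Theorem~\ref{thm:B} is that of Aichinger, Mayr and McKenzie
\cite{AMM}. Aichinger and Mayr \cite{AM} used it to prove the analogue of
Theorem~\ref{thm:B} for varieties of algebras with an edge term, and its
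linear form is the Gr\"obner method of Sam and Snowden \cite{SaSn}. The cube
groups of Section~\ref{sec:cubes} are known from higher commutator theory
\cite{Bul} and from the work of Host and Kra \cite{HK}. Our simple modules
are analogues of those found by Nagpal \cite{Nag} for infinite symmetric
groups and for infinite general linear groups in non-describing
characteristic. The main new steps are Propositions~\ref{prop:dichotomy}
and~\ref{prop:W}. We give no bound for the running time of the algorithm,
and we do not decide the variant in which only $S_n$-closed subformations
are counted.

Section~\ref{sec:prelim} translates formations into characteristic subgroups
of $F$, and Section~\ref{sec:noeth} contains the proof of
Theorem~\ref{thm:B}. The two halves of the dichotomy occupy
Sections~\ref{sec:standard} and~\ref{sec:cubes}. Theorems~\ref{thm:A}
and~\ref{thm:C} are proved in Sections~\ref{sec:A} and~\ref{sec:C}.

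\section{Preliminaries}\label{sec:prelim}

Let $x_1,x_2,\ldots$ be a basis of $F$ converging to $1$. Subgroups of $F$
are understood to be closed, and homomorphisms and cochains to be
continuous. A homomorphism from $F$ to a finite group is given by arbitrary
values on the $x_i$, almost all equal to $1$. It has \emph{level} at most
$n$ if it kills $x_i$ for all $i>n$. The group $\Gamma$ acts on the set
$\Omega_Q$ of epimorphisms $F\to Q$ by $g\alpha=\alpha\circ g^{-1}$. Let
$\Gamma(n)\le\Gamma$ be the automorphism group of the abstract free group on
$x_1,\ldots,x_n$, acting trivially on the other generators.

\begin{lemma}\label{lem:trans}
Let $Q$ be a finite group.
\begin{enumerate}
\item The group $\bigcup_n\Gamma(n)$ is transitive on $\Omega_Q$.
\item If $\pi:D\to Q$ is an epimorphism of finite groups, then every member
of $\Omega_Q$ lifts to $\Omega_D$. It has infinitely many lifts if
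$\ker\pi\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ and $b$ are generating $n$-tuples of $Q$, Nielsen transformations take
$(a,1)$ successively to $(a,b)$, $(1,b)$ and $(b,1)$. This gives (i). For
(ii), lift the non-trivial values and map any sufficiently large finite set
of unused generators onto $\ker\pi$.
\end{proof}

The letters $K$, $M$ and $N$ denote open normal subgroups of $F$. Clearly
$\Gamma_K\cap\Gamma_N=\Gamma_{K\cap N}$. For $N\le K$, the lemma identifies
$\Gamma_K/\Gamma_N$ with the set $\Omega_N^K$ of epimorphisms $F\to F/N$
lifting the natural map $F\to F/K$. Also, $\Gamma_K$ has finitely many orbits
on $\Omega_Q$, classified by the image of $F$ in $Q\times F/K$.

For a formation $\F$, let $F^\F$ be the intersection of all $N$ with
$F/N\in\F$.

\begin{lemma}\label{lem:char}
The map $\F\mapsto F^\F$ is an anti-isomorphism from the lattice of
formations onto the lattice of characteristic subgroups of $F$.
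\end{lemma}

\begin{proof}
By compactness, $\F$ is the class of finite quotients of $F/F^\F$.
Conversely, let $R$ be characteristic. By Lemma~\ref{lem:trans}, a finite
group $Q$ is a quotient of $F/R$ if and only if every member of $\Omega_Q$
kills $R$. These groups therefore form a formation $\F$, and $F^\F=R$.
\end{proof}

In particular, these lattices are modular. We keep the notation $G_i$, $R_i$
and $W_i$ of the introduction, and put
\[
 V_i=G_{i-1}/G_i,\qquad Y_i=R_{i-1}/R_i.
\]
Let $\C_i$ be the set of open normal subgroups $C$ with
$F/C\simeq G/C_G(V_i)$. It is a single $\Gamma$-orbit.

\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item Let $V_i$ be non-abelian. If $G/C_G(V_i)$ is an epimorphic image of
$G/G_{i-1}$, then $Y_i=1$. Otherwise $Y_i=\prod_{C\in\C_i}\Soc(F/C)$, and no
characteristic subgroup of $F$ lies strictly between $R_i$ and $R_{i-1}$.
\item Let $V_i$ be abelian. Then $R_{i-1}\le C$ for all $C\in\C_i$. The
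module $W_i$ is spanned by the characters $\chi\circ\alpha|_{R_{i-1}}$, where
$\chi\in V_i^*$ and $\alpha\in\Omega_{G/G_i}$. We have
$W_i=\bigoplus_{C\in\C_i}W_i[C]$, where $W_i[C]$ is the sum of the simple
$F$-submodules with kernel $C$. The lattice of $\Gamma$-submodules of $W_i$
is isomorphic to the interval between $\form(G/G_{i-1})$ and $\form(G/G_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\alpha\in\Omega_{G/G_i}$ maps $R_{i-1}$ onto $1$ or $V_i$, and these
maps separate the points of $Y_i$. If $V_i$ is abelian, then
$G_{i-1}\le C_G(V_i)$, and (ii) follows from Pontryagin duality and
Lemma~\ref{lem:char}.

In (i), the group $V_i$ maps isomorphically onto the unique minimal normal
subgroup of $G/C_G(V_i)$. Hence $Y_i$ embeds in the stated product, and its
projections are all trivial or all surjective. If finitely many normal
subgroups of $F$ each cover $\Soc(F/C)$, then so does their iterated
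commutator, and hence their intersection. By compactness, $R_{i-1}\le C$
therefore holds if and only if $C$ contains the kernel of a single
epimorphism onto $G/G_{i-1}$. If $R_{i-1}\nleq C$, apply the same observation
to $R_{i-1}$ and finitely many members of $\C_i\setminus\{C\}$. It shows that
$Y_i$ is dense in the product, and so equal to it. The $F$-invariant
subgroups of the product are subproducts, and $\Gamma$ permutes the factors
transitively.
\end{proof}

\section{Permutation modules and the proof of Theorem B}\label{sec:noeth}

Fix a prime $p$ and put $k=\mathbf F_p$. Modules for subgroups of $\Gamma$
are over $k$, and every element is assumed to be fixed by some $\Gamma_N$.
For $N\le K$ and a $\Gamma_N$-module $L$, write
\[
 \Ind_N^KL=k\Gamma_K\otimes_{k\Gamma_N}L,\qquad P_N^K=\Ind_N^Kk=k\Omega_N^K.
\]
A \emph{permutation module} for $\Gamma_K$ is a finite direct sum of modules
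$P_N^K$. A homomorphism $P_N^K\to X$ is specified by a $\Gamma_N$-fixed
element of $X$. Thus the finitely generated modules are the quotients of
permutation modules.

\begin{proposition}\label{prop:groebner}
\begin{enumerate}
\item Finitely generated $\Gamma_K$-modules are noetherian.
\item Given a homomorphism $\varphi:P'\to P$ of permutation modules, one can
compute generators of its kernel and decide membership in its image.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor $\Ind_K^F$ is exact and faithful and preserves permutation
modules. Generators of $\Ind_K^FX$ yield generators of $X$ on translating
their components into $X$. So we may assume that $K=F$.

Let $P(n)$ be the span of the basis elements of level at most $n$. Record
such an element $\alpha$ as a \emph{term} of length $n$, consisting of the
word $(\alpha(x_n),\ldots,\alpha(x_1))$ and the number of its summand. The
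inclusion $P(n)\subseteq P(n+1)$ prefixes the letter $1$. Call a surjection
$f:\{1,\ldots,m\}\to\{1,\ldots,n\}$ \emph{rigid} if $\min f^{-1}(i)$
increases with $i$. The substitution $a\mapsto a\circ f$ on words defines a
map $f^*:P(n)\to P(m)$. It is the restriction of an element of $\Gamma(m)$:
permute the generators, and then copy letters by Nielsen transformations.

Order the letters with $1$ first. Order the terms of each length
lexicographically, giving priority either to the word or to the summand. In
both cases $f^*$ is strictly increasing on terms.

\emph{(1) The ascending chain condition.}
The relation $a\preceq f^*a$, for rigid $f$, is a well-quasi-order on terms
\cite[Lemma~3.2]{AMM}. To recall why, mark the first occurrence of each
letter, restrict to terms with the same summand and the same set of letters,
and apply Higman's lemma on subsequences. Then send each unmatched position
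of the longer word to the first occurrence of its letter in the shorter one.

For a submodule $X\le P$, the leading terms of the non-zero elements of all
the spaces $X\cap P(n)$ form an upward closed set. Nested submodules with the
same set are equal. This proves (i).

\emph{(2) Buchberger's procedure.}
Let $X(m)$ denote either $\varphi(P'(m))$ for all $m$, or the graph of
$\varphi|_{P'(m)}$ for all $m$. By Lemma~\ref{lem:trans}(ii), every point in
the support of a $\Gamma_N$-fixed element of $P$ factors through $F/N$. Hence
$\varphi$ is a linear combination of maps $\alpha\mapsto\rho\circ\alpha$, and
it commutes with the $f^*$. Every word is obtained by some $f^*$ from a word
without repeated letters. We can therefore find a finite set
$\mathcal B\subseteq\bigsqcup_{n\le d}X(n)$ such that each $X(m)$ is spanned
by elements $f^*b$ with $b\in\mathcal B$.

Test whether every leading term of $X(m)$, for $m\le d^2$, is the leading
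term of some $f^*b$. If not, add an offending element to $\mathcal B$,
increase $d$ if necessary, and repeat. The process stops by (1).

The tested property then holds for all $m$. Indeed, suppose that $f_1^*b_1$
and $f_2^*b_2$ have the same leading term, with coefficient $1$. Number the
values of $(f_1,f_2)$ in order of first appearance. This gives
$f_j=f_j'\circ h$, where all maps are rigid and $h$ has at most $d^2$ values.
By the test, $f_1'^*b_1-f_2'^*b_2$ is a combination of elements $f^*b$ with
smaller leading terms. Applying $h^*$ gives the same for
$f_1^*b_1-f_2^*b_2$. Thus $X(m)$ is spanned by elements $f^*b$ with distinct
leading terms.

\emph{(3) The kernel and the image.}
For the graph, order all terms of $P$ above those of $P'$. The members of
$\mathcal B$ with zero component in $P$ then generate $\ker\varphi$.

For the image, give priority to words. Then $\dim(X(n+t)\cap P(n))$ is the
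number of leading terms of $X(n+t)$ beginning with $t$ letters $1$. Let
$t\ge d$, and suppose that the leading term of $f^*b$ begins with $t+1$
letters $1$. Two of the first $t+1$ values of $f$ agree. Deleting the later
position leaves a rigid surjection and removes one initial letter $1$ from
the leading term. So the increasing spaces $X(n+t)\cap P(n)$ are constant for
$t\ge d$. Hence an element of $P(n)$ lies in the image if and only if it lies
in $X(n+d)$.
\end{proof}

A \emph{presentation} of a module expresses it as the cokernel of such a map
$\varphi$. By the proposition, we can compute kernels, images and cokernels
of homomorphisms between presented modules. We can also compute induced
modules, restrictions and tensor products, since these operations are exact
and take permutation modules to explicit permutation modules.

If $X$ is finitely generated, then so is its restriction to $\Gamma_N$. By
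(i), the space of $\Gamma_N$-fixed points of $X$ is finite. Consequently
$\End(X)$ is finite.

\begin{proposition}\label{prop:finite}
The lattice of subformations of $\form(G)$ is finite if and only if it has
finite length, and this happens if and only if every $W_i$ has finite length.
\end{proposition}

\begin{proof}
The second equivalence follows from Lemma~\ref{lem:layers} and modularity.
Suppose that the length is finite. It is enough to show that each
characteristic subgroup $R\ge R_s$ covers only finitely many characteristic
subgroups $R'\ge R_s$. By the Jordan--H\"older theorem, the $\Gamma$-groups
$R/R'$ have finitely many isomorphism types. If $R/R'$ is isomorphic to a
non-abelian $Y_i$, then $R'=R\cap C_F(Y_i)$. Otherwise it is dual to a simple
module $L$. Let $R''$ be the intersection of all $R'$ of this type. The dual
of $R/R''$ is a finite direct sum of copies of $L$. It has finitely many
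submodules because $\End(L)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Each $W_i$ is finitely generated, by Lemmas~\ref{lem:trans}
and~\ref{lem:layers}, and hence noetherian. So every interval between
$\form(G/G_{i-1})$ and $\form(G/G_i)$ satisfies the ascending chain
condition. By modularity, so does the whole lattice.

Given a subformation $\HH$, choose $H\in\HH$ with $\form(H)$ maximal. Then
$\form(H\times H')=\form(H)$ for all $H'\in\HH$, so $\HH=\form(H)$.
Countability follows. Finally, a join of two elements of finite height in a
modular lattice has finite height. The last assertion therefore follows from
the ascending chain condition and Proposition~\ref{prop:finite}.
\end{proof}

\section{Polynomial modules and standard modules}\label{sec:standard}

Fix $N$ and put $Q=F/N$. For a simple $kQ$-module $A$, let $k_A=\End_Q(A)$,
and let
\[
 H(A)=H_N(A)=Z^1(F,A)/Z^1(Q,A)\subseteq\Hom_F(N,A).
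\]
The group $\Gamma_N$ acts $k_A$-linearly on $H(A)$. A family of cocycles,
$n_A$ of them with values in $A$, defines a homomorphism
$F\to(\prod_AA^{n_A})\rtimes Q$. It is surjective exactly when, for each $A$,
the classes in $H(A)$ are linearly independent over $k_A$. By
Lemma~\ref{lem:trans}, each $H(A)$ has countably infinite dimension.
Moreover, every family of injective linear maps $X_A\to H(A)$, defined on
finite subspaces $X_A\le H(A)$, is induced by an element of $\Gamma_N$.

A \emph{tensor module} is a finite direct sum of modules
$H(A_1)\otimes_k\cdots\otimes_kH(A_r)$ with $r\ge0$. The multiplicative monoid
$\E=\prod_A\End_{k_A}H(A)$ acts on every tensor module.

\begin{lemma}\label{lem:tensor}
The submodules of a tensor module $T$ are exactly its $\E$-stable subspaces.
They are finite in number, and generators for all of them can be computed.
\end{lemma}

\begin{proof}
Suppose that each summand has at most $r$ tensor factors. Multilinear
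expansion gives
\begin{equation}\label{eq:difference}
 \sum_{\eps\in\{0,1\}^d}(-1)^{|\eps|}
 (e_0+\eps_1e_1+\cdots+\eps_de_d)\cdot u=0
 \qquad(u\in T,\ e_j\in\E,\ d>r),
\end{equation}
where the inner sum is formed in $\E$. Let $u$ be formed from vectors in
finite subspaces $X_A$. Given $e_0$, choose $e_1,\ldots,e_{r+1}$ injective on
each $X_A$ and such that the sum $\sum_{j\ge0}e_jX_A$ is direct. For
$\eps\ne0$, the endomorphism in \eqref{eq:difference} is injective on each
$X_A$, so it agrees there with an element of $\Gamma_N$. Hence $e_0u$ lies in
the submodule generated by $u$.

Next choose $e_1,\ldots,e_d$ of total rank one whose sum is the identity on
all the $X_A$. Repeated use of \eqref{eq:difference} with $e_0=0$ expresses
$u$ as a combination of elements $eu$, where $e$ has total rank at most $r$.
Each $eu$ is $\Gamma_N$-conjugate to an element of the finite subspace of $T$
formed from fixed $r$-dimensional subspaces of the $H(A)$. Thus every
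submodule is generated by a subset of this finite subspace.
\end{proof}

The module $Z^1(F,A)$ has generators $[z]$ and relations
$[z+z']=[z]+[z']$, and both fall into finitely many orbits. So tensor modules
have computable presentations, and inclusions between their submodules are
decidable.

We call a $\Gamma_N$-module \emph{polynomial} if it has finite length and its
composition factors are subquotients of tensor modules. This class is closed
under subquotients, extensions and tensor products. Since $Z^1(F,-)$ is
exact, it contains $Z^1(F,A)$ for every finite $kQ$-module $A$. It follows
that restrictions of polynomial modules to $\Gamma_M$, for $M\le N$, are
polynomial.

If a simple module is a subquotient of $H(A_1)\otimes\cdots\otimes H(A_r)$,
we call the set $\{A_1,\ldots,A_r\}$ its \emph{type}. This is well defined.
Indeed, Lemma~\ref{lem:tensor}, applied to graphs, shows that homomorphisms
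between subquotients of tensor modules commute with $\E$. And $A$ belongs to
the type exactly when the element of $\E$ which is zero at $A$ and the
identity elsewhere acts as zero.

A \emph{standard} $\Gamma_K$-module is a module $\Ind_N^KL$ with $L$
polynomial. We call it \emph{singular} if $O_p(K/N)\ne1$.

\begin{proposition}\label{prop:singular}
A singular standard module has no simple submodule.
\end{proposition}

\begin{proof}
Suppose that $X\le\Ind_N^KL$ is simple. We may assume that $L$ is simple, say
$L=T_1/T_2$ with $T_2\le T_1\le T=\bigotimes_jH_N(A_j)$. Let $N'/N$ be a
minimal normal $p$-subgroup of $F/N$ contained in $K/N$. It acts trivially on
all simple $k[F/N]$-modules.

\emph{(1) The module $L$ embeds in the restriction of a polynomial
$\Gamma_{N'}$-module $L'$.}
The kernel of the surjection $H_{N'}(A)\to H_N(A)$ has a finite basis
$a_1,\ldots,a_c$ fixed by $\Gamma_N$. Multiplication by
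$a_1\wedge\cdots\wedge a_c$ gives a $\Gamma_N$-equivariant injection
\[
 \iota:H_N(A)\longrightarrow H'(A)=\textstyle\bigwedge_{k_A}^{c+1}H_{N'}(A).
\]
Transport $T_1$ and $T_2$ along any linear isomorphisms $H_N(A)\to H'(A)$ to
subspaces $T_1'$ and $T_2'$ of $\bigotimes_jH'(A_j)$. By
Lemma~\ref{lem:tensor}, these are stable under all endomorphisms of the
$H'(A)$, and hence under $\Gamma_{N'}$. For the same reason, $\iota$ maps
$T_j$ into $T_j'$, and a linear left inverse of $\iota$ maps $T_j'$ into
$T_j$. So $L$ embeds in $L'=T_1'/T_2'$.

\emph{(2) The module $X$ embeds in a standard module $\Ind_{N'}^KL''$.}
Let $\Xi$ be the set of all homomorphisms $F\to F/N$ lifting the natural map
to $F/N'$. By (1), $X$ embeds in $\Ind_{N'}^K(L'\otimes k\Xi)$. The
elementary abelian $p$-group $Z=Z^1(F,N'/N)$ acts regularly on $\Xi$. Let $I$
be the augmentation ideal of $kZ$. Then $\bigcap_dI^d=0$, since every finite
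subgroup of $Z$ is a retract of $Z$. Also, $I^dk\Xi/I^{d+1}k\Xi$ is a
$\Gamma_{N'}$-quotient of $Z^{\otimes d}$, by the map
$z_1\otimes\cdots\otimes z_d\mapsto\prod_j(z_j-1)\xi$, which is independent
of $\xi\in\Xi$. The simple module $X$ embeds in a factor of the induced
filtration. This proves (2), and we may again take $L''$ simple.

\emph{(3) Comparison of growth.}
Let $0\ne w\in X$, and let $b(n)$ be the dimension of the span of the orbit
of $w$ under $\Gamma_K\cap\Gamma(n)$. By (2), $X$ is a subquotient of a module
\[
 \bigoplus_{\alpha\in\Omega_{N'}^K}
 Z^1_\alpha(F,B_1)\otimes\cdots\otimes Z^1_\alpha(F,B_r),
\]
where $F$ acts on the coefficients through $\alpha$. Counting the
epimorphisms and cocycles of level at most $n$ gives $b(n)=O(n^r|K:N'|^n)$.

On the other hand, as an element of $\Ind_N^KL$, the vector $w$ is supported
on a finite set of $c$ points of $\Omega_N^K$. Let one of them, $\alpha$, have
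level at most $m$. Consider the automorphisms $x_i\mapsto x_iy_i$
$(m<i\le n)$, where the $y_i\in K$ are words in $x_1,\ldots,x_m$. They lie in
$\Gamma_K\cap\Gamma(n)$ and move $\alpha$ to $|K:N|^{n-m}$ distinct points.
Hence $b(n)\ge|K:N|^{n-m}/c$. This contradicts the upper bound, since $N<N'$.
\end{proof}

\section{Cubes and simple modules}\label{sec:cubes}

Let $E_1,\ldots,E_d$ be normal subgroups of a finite group $D$. We denote by
$D[E_1,\ldots,E_d]$ the subgroup of $D^{\{0,1\}^d}$ generated by the diagonal
and the subgroups
\[
 E_h^{(h)}=\{(x^{\eps_h})_\eps:x\in E_h\}\qquad(1\le h\le d).
\]
It projects onto every coordinate, and the $E_h^{(h)}$ generate the kernel of
the projection at $\eps=0$. An epimorphism $\rho:D\to D'$ maps it onto
$D'[\rho E_1,\ldots,\rho E_d]$. Finally, for each of its elements $(y_\eps)$,
\begin{equation}\label{eq:cube}
 \text{the coset }y_\eps E_h\text{ does not depend on }\eps_h.
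\end{equation}

Suppose that $S=\bN/N$ is a product of minimal normal subgroups of $Q=F/N$,
none of them a $p$-group. Let $S_t=N_t/N$, for $1\le t\le l$, be all the
minimal normal subgroups of $Q$ contained in $S$. Put
\begin{equation}\label{eq:Delta}
 P=P_N^{\bN},\qquad
 \Delta=\ker\Bigl(P\longrightarrow\bigoplus_{t=1}^lP_{N_t}^{\bN}\Bigr).
\end{equation}

\begin{lemma}\label{lem:cube}
Let $E_1,\ldots,E_d$ be chosen from the $S_t$, with no non-abelian subgroup
repeated. Let $(\alpha_\eps):F\to Q[E_1,\ldots,E_d]$ be an epimorphism with
all $\alpha_\eps\in\Omega_N^{\bN}$. Then the $\Gamma_{\bN}$-submodule
generated by $y=\sum_\eps(-1)^{|\eps|}\alpha_\eps$ contains $\Delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trans}, all sums of this form are conjugate under
$\Gamma_{\bN}$. Let $0\ne w\in\Delta$ be supported on points of level at most
$n$. Let $\Xi$ be the set of all homomorphisms $F\to Q$ lifting the natural
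map to $Q/S$. Choose disjoint sets $B_1,\ldots,B_d$ of generators $x_i$ with
$i>n$, where $|B_h|=|E_h|$. We define linear operators $\theta_h$ on $k\Xi$.

If $E_h$ is abelian, then $Z^1(F,E_h)$ acts on $\Xi$ by pointwise
multiplication. Consider the cocycles which map $B_h$ onto $E_h$ by a fixed
bijection and are trivial on the other $x_i$ with $i>n$. Their number
$|E_h|^n$ is prime to $p$. Let $\theta_h$ be the average of their actions.

If $E_h$ is non-abelian, then $Q$ is the fibre product of $Q/E_h$ and
$Q/C_S(E_h)$ over $Q/S$. Choose $v_h\in\Xi$ which maps $B_h$ onto $E_h$ and
kills the other $x_i$ with $i>n$. Let $\theta_h\xi$ be the member of $\Xi$
which agrees with $\xi$ modulo $E_h$ and with $v_h$ modulo $C_S(E_h)$.

In both cases, two points of level at most $n$ which agree modulo $E_h$ have
the same image under $\theta_h$. Hence $\theta_hw=0$. Also, $\theta_h$ is an
average of maps which multiply $\xi$ by a function $F\to E_h$, and this
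function is unchanged if maps belonging to other indices are applied first.
In particular, the operators commute, and $w=\prod_h(1-\theta_h)w$.

For $\xi$ in the support of $w$, the element $\prod_h(1-\theta_h)\xi$ is thus
an average of sums $\sum_\eps(-1)^{|\eps|}\xi_\eps$, where $(\xi_\eps)$ is a
homomorphism into $Q[E_1,\ldots,E_d]$. This homomorphism is surjective,
because $\xi_0=\xi$ is surjective and $B_h$ is mapped onto $E_h^{(h)}$. So $w$
is a combination of conjugates of $y$.
\end{proof}

Now let $O_p(K/N)=1$. Let $U$ be the stabilizer of $N$ in $\Gamma_K$; it
contains $\Gamma_N$ as a normal subgroup of finite index. Let $L$ be a
composition factor of $\Ind_{\Gamma_N}^UT$ for a tensor module $T$, and put
\[
 J=\Ind_U^{\Gamma_K}L.
\]
By Clifford's theorem, $L$ is a direct sum of simple polynomial
$\Gamma_N$-modules. Choose a type $\A$ which occurs, let $L_\A$ be the sum of
the simple submodules of this type, and let $U_\A$ be the stabilizer of $\A$
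in $U$. Then $L=\Ind_{U_\A}^UL_\A$.

Let $S=\bN/N$ be the product of the minimal normal subgroups of $Q=F/N$ which
lie in $K/N$ and centralize all $A\in\A$. We use the notation
\eqref{eq:Delta} for this subgroup. As $S$ has no composition factor of order
$p$, we have $H_N(A)=H_{\bN}(A)$ for $A\in\A$. By Lemma~\ref{lem:tensor},
$L_\A$ therefore extends to a polynomial $\Gamma_{\bN}$-module $\widetilde L$
with the same submodules. The inclusion $L_\A\subseteq J$ induces a
$\Gamma_{\bN}$-homomorphism
\[
 \psi:\widetilde L\otimes P=\Ind_N^{\bN}L_\A\longrightarrow J.
\]
Let $J_0$ be the $\Gamma_K$-submodule generated by
$\psi(\widetilde L\otimes\Delta)$.

With brackets denoting generation over $\Gamma_{\bN}$, we have
\begin{equation}\label{eq:product}
 \langle u\otimes y\rangle=\langle u\rangle\otimes\langle y\rangle
 \qquad(u\in\widetilde L,\ y\in P).
\end{equation}
Indeed, $y$ is fixed by some $\Gamma_M$ such that $\bN/M$ is a subdirect
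power of $S$. Then $H_M(A)=H_{\bN}(A)$, so $u$ generates $\langle u\rangle$
already over $\Gamma_M$. The left side thus contains
$\langle u\rangle\otimes y$, and \eqref{eq:product} follows.

\begin{proposition}\label{prop:socle}
Every non-zero submodule of $J$ contains $J_0$. Thus $J_0$ is zero or simple.
\end{proposition}

\begin{proof}
Let $0\ne X\le J$, and let $L_0$ be a simple $\Gamma_N$-submodule of $L_\A$.
It suffices to show that $\psi(L_0\otimes\Delta)\subseteq X$. The summands
$gL$ of $J$ are indexed by the subgroups $gN$. Since $L$ is simple over $U$,
there is an element
\[
 w=u+w_1+\cdots+w_m\in X,\qquad 0\ne u\in L_0,\quad w_j\in g_jL,\quad g_jN\ne N.
\]
We construct an alternating sum of automorphisms which kills all the $w_j$.

\emph{(1) The subgroups which fix the components.}
The element $w_j$ involves finitely many cocycles. Let $M_j$ be their common
kernel in $g_jN$. Then $\Gamma_{M_j}$ fixes $w_j$, and $g_jN/M_j$ is a
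$p$-group. The image of $g_jN$ in $K/N$ is non-trivial and normal, so it is
not a $p$-group. Hence $M_j\nleq N$.

Likewise, $u$ is represented by a tensor formed from non-zero finite subspaces
$X_A\le H(A)$, for $A\in\A$. Cocycles representing bases of these subspaces
give an epimorphism
\[
 \rho:F\longrightarrow V\rtimes Q,\qquad V=\prod_{A\in\A}V_A,\quad
 V_A=A^{\dim X_A}.
\]
If $M_j$ acts non-trivially on some $A\in\A$, then $[V_A,\rho M_j]=V_A$.
Otherwise the image of $M_j$ in $Q$ contains some $S_t$. In that case
$S_t\le\rho M_j$, since $VS_t=V\times S_t$ and $S_t$ is generated by
$p'$-elements.

\emph{(2) The directions of the cube.}
Form a list $E_1,\ldots,E_d$ of open normal subgroups of $F$ as follows.
\begin{enumerate}
\item For each $A\in\A$, take the intersection of $\rho^{-1}(V_A)$ with all
$M_j$ which act non-trivially on $A$.
\item For each non-abelian $S_t$, take the intersection of $\rho^{-1}(S_t)$
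with all $M_j$ such that $S_t\le\rho M_j$.
\item For each abelian $S_t$ and each $j$ with $S_t\le\rho M_j$, take
$\rho^{-1}(S_t)\cap M_j$.
\end{enumerate}
Their images under $\rho$ are $V_A$, $S_t$ and $S_t$, respectively. In the
first two cases this is seen by taking iterated commutators. Every $E_h$ lies
in $\bN$, and by (1) every $M_j$ contains some $E_h$.

Put $D=F/(\ker\rho\cap\bigcap_jM_j)$, and regard the $E_h$ as subgroups of
$D$. By Lemma~\ref{lem:trans}, there is an epimorphism
$(\delta_\eps):F\to D[E_1,\ldots,E_d]$ with $\delta_0$ the natural map, and
there are $\sigma_\eps\in\Gamma_{\bN}$ with $\sigma_\eps\delta_0=\delta_\eps$.
Let $a=\sum_\eps(-1)^{|\eps|}\sigma_\eps$. The element $\sigma_\eps w_j$
depends only on $\delta_\eps$ modulo $M_j$. So $aw_j=0$ by \eqref{eq:cube},
and $au=aw\in X$.

\emph{(3) The element $au$.}
Write $\eps=(\eps',\eps'')$, where $\eps'=(\eps_A)_{A\in\A}$ corresponds to
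the subgroups in (i). Let $\alpha:F\to Q$ be the natural map. By
\eqref{eq:cube}, $\sigma_\eps\alpha$ depends only on $\eps''$, and the
restriction of $\sigma_\eps$ to $X_A\le H_{\bN}(A)$ depends only on $\eps_A$.
Hence
\[
 au=\psi\bigl(a(u\otimes\alpha)\bigr)=\psi(u'\otimes y),\qquad
 u'=\sum_{\eps'}(-1)^{|\eps'|}\sigma_{(\eps',0)}u\in L_0\subseteq\widetilde L,
\]
where $y$ is as in Lemma~\ref{lem:cube}.

If $\eps_A=0$, then $\sigma_\eps$ fixes $X_A$ pointwise. If $\eps_A=1$, it
maps $X_A$ onto a subspace $X_A'$. We have $X_A\cap X_A'=0$, since two
opposite vertices of the cube together map $F$ onto
$(V\times V)\rtimes Q/S$. Choose $e\in\E$ which is the identity on every $X_A$
and zero on every $X_A'$. Then $eu'=u$, so $u'\ne0$. Now \eqref{eq:product}
and Lemma~\ref{lem:cube} give $\psi(L_0\otimes\Delta)\subseteq X$.
\end{proof}

We call the non-zero modules $J_0$ \emph{basic}. Their presentations can be
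effectively enumerated. Indeed, $\Ind_{\Gamma_N}^UT$ restricts to a tensor
module, so Lemma~\ref{lem:tensor} allows us to find $L$ and $L_\A$.
Proposition~\ref{prop:groebner} gives generators of $\Delta$. Then
\eqref{eq:product} gives generators of $J_0$ inside the subquotient $J$ of
$\Ind_N^KT$.

\begin{proposition}\label{prop:dichotomy}
A standard module $\Ind_N^KL$ has a finite filtration with the following
property. Each factor embeds in a standard module $\Ind_{N'}^KL'$ with
$N\le N'\le K$, and either this standard module is singular or the factor is
basic.
\end{proposition}

\begin{proof}
The existence of such a filtration passes to submodules and extensions. We
use induction on $|K:N|$, for all $K$ simultaneously. We may assume that
$O_p(K/N)=1$. Inducing first to $U$ and taking a composition series, we see
that it suffices to treat the modules $J$ above.

If $U_1$ has finite index in $U_2$, then every $U_2$-module $X$ admits the
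embedding
\begin{equation}\label{eq:coinduce}
 X\longrightarrow\Ind_{U_1}^{U_2}X,\qquad
 x\longmapsto\sum_{g\in U_2/U_1}g\otimes g^{-1}x.
\end{equation}
Hence $J$ embeds in $\Ind_N^KL$, and $J_0$ is zero or a factor of the required
kind.

The group $U_\A$ stabilizes $\bN$. So $\overline U=\Gamma_{\bN}U_\A$ is a
group containing $\Gamma_{\bN}$ with finite index. The image of $\psi$ is
$J'=\Ind_{U_\A}^{\overline U}L_\A$. Let $X$ be the quotient of $J'$ by the
$\overline U$-submodule generated by $\psi(\widetilde L\otimes\Delta)$. Then
\[
 J/J_0=\Ind_{\overline U}^{\Gamma_K}X,
\]
and this embeds in $\Ind_{\bN}^KX$ by \eqref{eq:coinduce}.

As a $\Gamma_{\bN}$-module, $X$ is a quotient of
$\widetilde L\otimes(P/\Delta)$, and hence a subquotient of
$\bigoplus_t\Ind_{N_t}^{\bN}\widetilde L$. Apply the inductive hypothesis to
these summands. No singular module occurs, because $O_p(\bN/N')=1$ whenever
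$N\le N'\le\bN$. Thus $X$ has finite length, and each of its composition
factors embeds in a standard module $\Ind_{N'}^{\bN}L'$ with $N'>N$. It
follows that $J/J_0$ has a finite filtration by submodules of standard modules
$\Ind_{N'}^KL'$ with $N'>N$. A second application of the inductive hypothesis
completes the proof.
\end{proof}

Call a module \emph{admissible} if it has a finite filtration whose factors
embed in standard modules.

\begin{corollary}\label{cor:admissible}
Every admissible module has a finite filtration in which each factor is basic
or embeds in a singular standard module. Admissibility is preserved by
submodules, extensions, induction, restriction, tensor products, and quotients
by submodules of finite length.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:dichotomy}. Submodules,
extensions and induction are clear. By Mackey's formula, restrictions and
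tensor products of standard modules are finite direct sums of standard
modules. Finally, a submodule of finite length contributes nothing to a factor
inside a singular module, by Proposition~\ref{prop:singular}. To a basic factor
it contributes either nothing or everything. So factoring it out merely deletes
some basic factors.
\end{proof}

\section{The modules $W_i$ and the proof of Theorem A}\label{sec:A}

Call a $\Gamma_K$-module \emph{computable} if its elements have names with the
following properties. The set of all names and the set of names of zero are
recursively enumerable. From names one can compute sums, images under elements
of $\Gamma_K\cap\Gamma(n)$, and a subgroup $\Gamma_N$ fixing a given element.
Call the module \emph{effective} if, in addition, one can compute a
presentation of the submodule generated by any finite list of elements, on that
list of generators.

\begin{lemma}\label{lem:effective}
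Presented modules are effective, as are quotients of effective modules by
submodules with given generators. If $0\to X'\to X\to X''$ is an exact
sequence of computable modules and computable maps, and $X'$ and $X''$ are
effective, then $X$ is effective.
\end{lemma}

\begin{proof}
The first two assertions follow from Proposition~\ref{prop:groebner}. Given a
map from a permutation module $P$ to $X$, compute a map $P'\to P$ from a
permutation module onto the kernel of $P\to X''$. The generators of $P'$ are
mapped into $X'$, and we find names for their images in $X'$ by enumeration.
The kernel of $P\to X$ is the image of the kernel of $P'\to X'$.
\end{proof}

\begin{proposition}\label{prop:W}
Let $V_i$ be a $p$-group, and suppose that all the modules $W_j$ with $j<i$
have finite length. Then $W_i$ is admissible, and a presentation of $W_i$ on
the generators of Lemma~\ref{lem:layers} can be computed from $G$.
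\end{proposition}

\begin{proof}
By induction, the conclusion holds for the $W_j$ with $j<i$.

\emph{(1) If $j<i$ and $N\ge R_j$, then $NR_{j-1}$ can be computed.}
Find by enumeration $\alpha_1,\ldots,\alpha_n\in\Omega_{G/G_j}$ whose common
kernel lies in $N$. It suffices to know the image of $R_{j-1}$ in $V_j^n$. If
$V_j$ is non-abelian, this is given by Lemma~\ref{lem:layers}(i). Otherwise it
is the annihilator of the space of all $(\chi_t)$ with
$\sum_t\chi_t\circ\alpha_t=0$ in $W_j$. We can compute this space from the
presentation of $W_j$.

\emph{(2) Two exact sequences.}
Fix $K\in\C_i$ and a faithful simple $k[F/K]$-module $A$. For $0\le j<i$, put
\[
 K_j=K\cap R_j,\qquad X_j=\Hom_F(K_j,A).
\]
Thus $K_0=K$ and $K_{i-1}=R_{i-1}$. Every element of $X_j$ extends to an
$F$-homomorphism $N\to A$ with $N$ open and $K_j\le N\le K$. We use such
extensions as names. By compactness, the open normal subgroups containing
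$K_j$ can be enumerated, so $X_j$ is computable. We claim that each $X_j$ is
an admissible and effective $\Gamma_K$-module.

For $j=0$ this follows from the exact sequence
$0\to H_K(A)\to X_0\to H^2(F/K,A)$, whose last term is finite with trivial
action.

Let $j>0$. The group $Y=K_{j-1}/K_j$ acts trivially on $A$, and it is
naturally isomorphic to the open subgroup $(R_{j-1}\cap KR_j)/R_j$ of $Y_j$.
Let $X_j'$ be the kernel of the transgression $\tau:X_j\to H^2(Y,A)$. By the
five-term exact sequence, $X_j'$ is the space of $F$-fixed points of
$\Hom(K_{j-1},A)/\Hom(Y,A)$. We obtain exact sequences of $\Gamma_K$-modules
\begin{equation}\label{eq:sequences}
 \begin{gathered}
 0\longrightarrow X_j'\longrightarrow X_j
   \overset{\tau}{\longrightarrow}H^2(Y,A),\\
 0\longrightarrow X_{j-1}/\Hom_F(Y,A)\longrightarrow X_j'
   \longrightarrow H^1(F,\Hom(Y,A)).
 \end{gathered}
\end{equation}
We name cohomology classes by cocycles on finite quotients. The image of $Y$
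in a finite quotient of $F/K_j$ can be computed by (1). Indeed, the subgroups
$K\cap N$ with $R_j\le N\le KR_j$ are cofinal among the open normal subgroups
containing $K_j$, and for them $K_{j-1}(K\cap N)=K\cap NR_{j-1}$. The usual
cocycle formulas therefore compute all the maps in \eqref{eq:sequences}.

By Corollary~\ref{cor:admissible} and Lemma~\ref{lem:effective}, the claim
will follow from two assertions. First, the two cohomology groups in
\eqref{eq:sequences} are admissible and effective. Second, $\Hom_F(Y,A)$ has
finite length and computable generators.

We shall use the following consequence of \eqref{eq:coinduce}. If $\Gamma_K$
permutes the summands of $\bigoplus_{C\in\C_j}B_C$ as it permutes their
indices, then there is an explicit embedding
\begin{equation}\label{eq:orbits}
 \bigoplus_{C\in\C_j}B_C\longrightarrow
 \bigoplus_{C\in\Gamma_K\backslash\C_j}\Ind_{K\cap C}^KB_C.
\end{equation}
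The sum on the right is finite.

\emph{(3) The case where $V_j$ is not a $p$-group.}
Here $\Hom(Y,A)=0$. If $V_j$ is abelian, then $H^2(Y,A)=0$ too. Otherwise $Y$
is trivial or is the product of almost all the perfect groups $\Soc(F/C)$,
with $C\in\C_j$. By the K\"unneth formula, $H^2(Y,A)$ embeds in
$\bigoplus_CH^2(\Soc(F/C),k)\otimes A$. Each summand is finite and is fixed
pointwise by $\Gamma_{K\cap C}$. So \eqref{eq:orbits} embeds $H^2(Y,A)$ in a
permutation module.

\emph{(4) The case where $V_j$ is a $p$-group.}
The dual $Y^*$ is the quotient of $W_j$ by a finite $\Gamma_K$-submodule,
known from (1). Hence $Y^*$ is admissible and has a computable presentation.
As an $F$-module it is semisimple, with $Y^*=\bigoplus_{C\in\C_j}Y^*[C]$.

The module $\Hom_F(Y,A)=\Hom_F(A^*,Y^*)$ is zero unless $K\in\C_j$. In that
case it embeds in $Y^*[K]\otimes A$. Now $W_j$ has finite length and is
induced from the module $W_j[K]$ for the stabilizer of $K$. By Clifford's
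theorem, $W_j[K]$ has finite length over $\Gamma_K$, and hence so has
$\Hom_F(Y,A)$. By semisimplicity, $\Hom_F(Y,A)$ is spanned by the maps
$\chi\circ\alpha$, where $\alpha\in\Omega_{G/G_j}$ and $\chi:V_j\to A$ is
$F$-equivariant for the action given by $\alpha$. These pairs form finitely
many orbits, which we can list.

The commutator map of a central extension and the $p$th power map of an
abelian extension give an exact sequence
\[
 0\longrightarrow Y^*\otimes A\longrightarrow H^2(Y,A)
 \longrightarrow Y^*\otimes Y^*\otimes A.
\]
Thus $H^2(Y,A)$ is admissible and effective.

Finally, $H^1(F,Y^*\otimes A)=\bigoplus_CH^1(F,Y^*[C]\otimes A)$. With $B$
running over the faithful simple $k[F/C]$-modules, we have
\[
 Y^*[C]=\bigoplus_BB\otimes_{k_B}\Hom_F(B,Y^*).
\]
Since $k_B/k$ is separable, this is a natural direct summand of the same
expression with tensor products over $k$. So $H^1(F,Y^*[C]\otimes A)$ embeds,
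as a $\Gamma_{K\cap C}$-module, in
\[
 \bigoplus_BH^1(F,B\otimes A)\otimes B^*\otimes Y^*.
\]
The embedding is computed on each element by finite linear algebra. The
modules $H^1(F,B\otimes A)$ are polynomial and presented, so the displayed
module is admissible and presented. An application of \eqref{eq:orbits}
finishes the proof of the claim.

\emph{(5) The module $W_i$.}
The module $\Hom_F(Y_i,A)$ is a submodule of $X_{i-1}$, with generators as in
(4). It is therefore admissible and has a computable presentation. Let $A$
run over the faithful simple $k[F/K]$-modules. Then
\[
 W_i[K]=\bigoplus_AA^*\otimes_{k_A}\Hom_F(Y_i,A)
\]
is, over $\Gamma_K$, a finite direct sum of these modules. By
\eqref{eq:coinduce}, $W_i$ embeds explicitly in $\Ind_K^FW_i[K]$, and both
assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) If such a homomorphism exists, its image has no simple submodule by
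Proposition~\ref{prop:singular}. So $W_i$ has infinite length, and there are
infinitely many subformations. Conversely, suppose that there are infinitely
many. By Proposition~\ref{prop:finite}, some $W_i$ has infinite length; take
the least such $i$. Then $W_i$ is admissible by Proposition~\ref{prop:W}. In
the filtration of Corollary~\ref{cor:admissible}, the non-zero factors cannot
all be basic. Hence one of them embeds in a singular standard module.

(ii) Compute a chief series and treat its abelian factors in order of
increasing $i$. On reaching $V_i$, we shall know that the earlier modules
$W_j$ have finite length. Compute a presentation of $W_i$ by
Proposition~\ref{prop:W}, and run two searches in parallel.
\begin{enumerate}[label=(\alph*)]
\item Search for a finite chain of submodules from $0$ to $W_i$, together with
an epimorphism from a basic module onto each factor.
\item Search for a submodule of $W_i$ and a non-zero homomorphism from it to a
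singular module $\Ind_N^FL$, where $L$ is a subquotient of a tensor module.
\end{enumerate}
Submodules and homomorphisms are specified by finitely many elements. Thus the
candidates can be enumerated, and each can be checked by
Proposition~\ref{prop:groebner}. At least one search succeeds, by
Corollary~\ref{cor:admissible}; for (b), refine the filtration by a composition
series of the polynomial module. If (a) succeeds, then $W_i$ has finite length
by Proposition~\ref{prop:socle}, and we go on to the next factor. If (b)
succeeds, then there are infinitely many subformations by (i), and we stop. If
(a) succeeds for every abelian factor, then there are finitely many by
Proposition~\ref{prop:finite}.
\end{proof}

\begin{remark}
Let $G=\SL_2(5)\rtimes C_2$ be the counterexample mentioned in the
introduction, with chief factors $C_2$, $A_5$ and $C_2$. Then
$H^2(Y_2,\mathbf F_2)$ has a basis indexed by the subgroups $C$ with
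$F/C\simeq S_5$. Transgression takes the generator of $W_3$ defined by
$\alpha$ to the basis element $\alpha^{-1}(Z(G))$. Now send each $C$ to the
sign character of $F/C$. The composite is a non-zero homomorphism from $W_3$
to the singular module $\mathbf F_2\Omega_{C_2}$. So Theorem~\ref{thm:A}(i)
recovers Burichenko's result that $\form(G)$ has infinitely many
subformations.
\end{remark}

\section{Saturated formations and the proof of Theorem C}\label{sec:C}

We use the standard local description of the saturated formation generated by
a class $\mathfrak X$ (see \cite[Chapter~IV]{DH} and \cite{SS}). If a prime $q$
divides the order of some member of $\mathfrak X$, let
\[
 f_{\mathfrak X}(q)=\form\{H/O_{q',q}(H):H\in\mathfrak X\},
\]
and otherwise let $f_{\mathfrak X}(q)=\varnothing$. Then
$H\in\lform(\mathfrak X)$ if and only if
$H/O_{q',q}(H)\in f_{\mathfrak X}(q)$ for every prime $q$ dividing $|H|$.
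Write $f=f_{\{G\}}$. Since $\Fit(G)=\bigcap_qO_{q',q}(G)$, the join of the
formations $f(q)$ is $\form(G/\Fit(G))$.

Call a formation $\F$ \emph{$p$-infinite} if there is an infinite strictly
ascending chain of characteristic subgroups of $F$ above $F^\F$ whose factors
are pro-$p$ groups.

\begin{lemma}\label{lem:primes}
If $\form(G/\Fit(G))$ has infinitely many subformations, then $f(q)$ is
$p$-infinite for some distinct primes $p$ and $q$.
\end{lemma}

\begin{proof}
Given a chain as in the definition and a characteristic subgroup $R$, either
its intersections with $R$ or its products with $R$ form an infinite chain,
again with pro-$p$ factors. This has two consequences. If the join of two
formations is $p$-infinite, then so is one of them. And if $\form(H)$ is
$p$-infinite and $H_0$ is a normal $p'$-subgroup of $H$, then $\form(H/H_0)$
is $p$-infinite.

By Propositions~\ref{prop:groebner} and~\ref{prop:finite},
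$\form(G/\Fit(G))$ is $p$-infinite for some $p$. Hence some $f(q)$ is
$p$-infinite. Suppose that $q=p$, and put $H=G/O_{p',p}(G)$. The subgroup
$H_0=\bigcap_{r\ne p}O_{r',r}(H)$ is $r$-nilpotent for all primes $r\ne p$, so
it has a normal Sylow $p$-subgroup. As $O_p(H)=1$, it is a $p'$-group. Thus
$\form(H/H_0)$ is $p$-infinite. It lies in the join of the $f(r)$ with
$r\ne p$, so one of these is $p$-infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A saturated subformation $\HH$ of $\lform(G)$ is determined by the classes
$f_\HH(q)\subseteq f(q)$, for $q$ dividing $|G|$, and these increase with
$\HH$. Theorem~\ref{thm:B} therefore gives the ascending chain condition for
saturated subformations, and the first assertion follows as before. It also
follows that their number is finite if $\form(G/\Fit(G))$ has finitely many
subformations.

Conversely, take $p\ne q$ as in Lemma~\ref{lem:primes}, and let
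$\HH_1\supsetneq\HH_2\supsetneq\cdots$ be the corresponding chain in $f(q)$.
Let $H_d$ have least order in $\HH_d\setminus\HH_{d+1}$. Its
$\HH_{d+1}$-residual is its unique minimal normal subgroup, and is an image of
the pro-$p$ group $F^{\HH_{d+1}}/F^{\HH_d}$. Hence $O_q(H_d)=1$. The regular
wreath product $D_d=C_q\wr H_d$ then satisfies
\[
 D_d/O_{q',q}(D_d)\simeq H_d,\qquad
 D_d/O_{r',r}(D_d)\simeq H_d/O_{r',r}(H_d)\quad(r\ne q).
\]
Since $H_d\in f(q)\subseteq\lform(G)$, we have $D_d\in\lform(G)$. For $e>d$ we
have $H_d\notin\form(H_e)$, and so $D_d\notin\lform(D_e)$. The saturated
subformations $\lform(D_d)$ are therefore pairwise distinct. Decidability now
follows from Theorem~\ref{thm:A}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} E. Aichinger and P. Mayr, Finitely generated equational classes,
\emph{J. Pure Appl. Algebra} \textbf{220} (2016), 2816--2827.
\bibitem{AMM} E. Aichinger, P. Mayr and R. McKenzie, On the number of finite
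algebraic structures, \emph{J. Eur. Math. Soc.} \textbf{16} (2014), 1673--1686.
\bibitem{BBH} R. M. Bryant, R. A. Bryce and B. Hartley, The formation generated
by a finite group, \emph{Bull. Austral. Math. Soc.} \textbf{2} (1970), 347--357.
\bibitem{BF} R. M. Bryant and P. D. Foy, The formation generated by a finite
group, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{94} (1995), 215--225.
\bibitem{Bul} A. Bulatov, On the number of finite Mal'tsev algebras,
\emph{Contributions to General Algebra} \textbf{13} (2001), 41--54.
\bibitem{Bur08} V. P. Burichenko, Formations generated by a group of socle
length 2, \emph{Sibirsk. Mat. Zh.} \textbf{49} (2008), 1238--1249.
\bibitem{Bur12} V. P. Burichenko, A counterexample to a conjecture in the theory
of formations of finite groups, \emph{J. Algebra} \textbf{372} (2012), 428--458.
\bibitem{Bur13} V. P. Burichenko, Some finiteness questions about formations,
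\emph{Tr. Inst. Mat.} \textbf{21} (2013), no.~1, 15--24.
\bibitem{DH} K. Doerk and T. Hawkes, \emph{Finite Soluble Groups}, de Gruyter,
Berlin, 1992.
\bibitem{HK} B. Host and B. Kra, Nonconventional ergodic averages and
nilmanifolds, \emph{Ann. of Math.} \textbf{161} (2005), 397--488.
\bibitem{Kourovka} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved
Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.
\bibitem{Lin} C. Lin, On a problem of A. N. Skiba and L. A. Shemetkov concerning
$S_n$-closed subformations of a one-generated formation, arXiv:2610.37462.
\bibitem{Nag} R. Nagpal, VI modules in non-describing characteristic, Part II,
arXiv:1810.04592.
\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed.,
Springer, Berlin, 2010.
\bibitem{SaSn} S. V Sam and A. Snowden, Gr\"obner methods for representations of
combinatorial categories, \emph{J. Amer. Math. Soc.} \textbf{30} (2017),
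159--203.
\bibitem{SS} L. A. Shemetkov and A. N. Skiba, \emph{Formations of Algebraic
Systems}, Nauka, Moscow, 1989 (in Russian).
\end{thebibliography}

\end{document}
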